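\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\Msft{\mathfrak{M}_{\mathrm{SFT}}}
\def\Msof{\mathfrak{M}_{\mathrm{SOF}}}
\def\bits{\{0,1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Sofic shifts can have more Medvedev degrees than SFTs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group. The Medvedev degree of a subshift over $G$ measures the difficulty of computing one of its configurations. Barbieri and Carrasco-Vargas left open whether, over every such group, the degrees of sofic shifts coincide with the degrees of subshifts of finite type (SFTs). We show that they need not. For every oracle $A$ we construct a finitely generated, residually finite, solvable group over which sofic shifts realize all $\Pi^0_1(A)$ degrees, while the only ones realized by SFTs are the $\Pi^0_1$ degrees. For noncomputable $A$ these groups are not recursively presented, but there is a counterexample whose word problem is computable from the halting problem.
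\end{abstract}

\section{Introduction.}

\paragraph{Sofic shifts.} Let $\Sigma$ be a finite alphabet and $G$ a group. A {\bf subshift} is a closed subset of $\Sigma^G$ invariant under left translations. It is an {\bf SFT} if it consists of the configurations that avoid all translates of finitely many finite patterns. It is {\bf sofic} if it is the image of an SFT under a map applied letter by letter. Thus a sofic shift is defined by local rules which may refer to hidden labels. All subshifts in this paper are nonempty.

\paragraph{Medvedev degrees.} For nonempty sets $P,Q$ of sequences, write $P\leq Q$ if some Turing functional is defined on all of $Q$ and maps $Q$ into $P$. The equivalence classes of this preorder are the {\bf Medvedev degrees}. Given $A\subseteq\NN$, a {\bf $\Pi^0_1(A)$ class} is a set of sequences over a finite alphabet whose complement is a union of cylinders which can be enumerated with oracle $A$. The degree of a nonempty $\Pi^0_1(A)$ class is called a $\Pi^0_1(A)$ degree. When no oracle is used we write $\Pi^0_1$.

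Now let $\pi:F\to G$ be a surjection from a finitely generated free group, and identify $F$ with $\NN$ computably. Following \cite{bc}, the degree of a subshift $X\subseteq\Sigma^G$ is the degree of its pullback
$$\widehat X=\{x\circ\pi: x\in X\}\subseteq\Sigma^F.$$
This does not depend on $\pi$, and it makes sense whatever the word problem of $G$ may be.

\paragraph{The problem of Barbieri and Carrasco-Vargas.} Let $\Msft(G)$ and $\Msof(G)$ be the sets of degrees of SFTs and of sofic shifts over $G$. Clearly $\Msft(G)\subseteq\Msof(G)$. Barbieri and Carrasco-Vargas studied both sets and left open whether they are always equal. See the open problems in \cite{bc} and \cite{cv}, where this leads them to ask whether every sofic shift has an SFT extension of the same degree \cite[Question 6.3]{bc}.

\paragraph{Known results.} The following facts bear on the problem.
\begin{itemize}
\item Simpson proved that every $\Pi^0_1$ degree is the degree of an SFT over $\ZZ^2$ \cite{simpson}.
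\item If $G$ is recursively presented, both sets consist of $\Pi^0_1$ degrees. Without this hypothesis the bound can fail \cite{bc}.
\item If $G$ is virtually free, both sets contain only the degree of a computable sequence. If $G$ is virtually polycyclic and not virtually cyclic, both are the set of all $\Pi^0_1$ degrees \cite{bc}.
\item For every finitely generated $G$, one of the sets contains a nonzero degree if and only if the other does \cite{bc}.
\end{itemize}

\paragraph{Hidden relations.} A configuration of an SFT over $G$, read on the free group, must respect the relations of $G$, and each relation imposes its own condition. Hidden labels can express something more: that at least one of two given words is \emph{not} a relation, without showing which. We store each bit of $A$ in a statement of this form, using central extensions of the lamplighter group, and then choose the missing relations by diagonalization. The distinction is analogous to the one between enumeration reducibility and singleton reducibility in computability theory.

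\begin{theorem}
\label{theorem:main}
For every $A\subseteq\NN$ there is a finitely generated, residually finite, solvable group $G$ with the following properties.
\begin{enumerate}
\item[(a)] Every $\Pi^0_1(A)$ degree belongs to $\Msof(G)$.
\item[(b)] A $\Pi^0_1(A)$ degree belongs to $\Msft(G)$ if and only if it is a $\Pi^0_1$ degree.
\end{enumerate}
\end{theorem}

\begin{proof}
Definition \ref{definition:groups} gives a group $G_T=H_T\times\ZZ^2$ for each $T\subseteq\NN$. It is residually finite and solvable by Proposition \ref{proposition:groups}. Take $T$ as in Lemma \ref{lemma:diagonal}. Then (a) is Proposition \ref{proposition:sofic}, and the ``only if'' part of (b) follows from Proposition \ref{proposition:sft}.

For the ``if'' part, use \cite{simpson} to find an SFT over $\ZZ^2$ of the given degree, and pull it back along $G_T\to\ZZ^2$. This preserves the degree. The pullback is an SFT because the kernel $H_T$ is finitely generated.
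\end{proof}

\begin{corollary}
\label{corollary:main}
There is a finitely generated, residually finite, solvable group $G$ with $\Msft(G)\neq\Msof(G)$. It may be chosen so that its word problem is computable from the halting problem.
\end{corollary}

\begin{proof}
If $A$ is noncomputable, the degree of $\{A\}$ is a $\Pi^0_1(A)$ degree but not a $\Pi^0_1$ degree (Lemma \ref{lemma:singleton}). So Theorem \ref{theorem:main} gives the first assertion.

For the second, choose a noncomputable $A$ whose Turing jump $A'$ is computable from the halting problem. Such sets exist by the low basis theorem \cite{js}. Take $T$ as in Lemma \ref{lemma:effective}. Propositions \ref{proposition:sofic} and \ref{proposition:sft} show that the degree of $\{A\}$ lies in $\Msof(G_T)$ but not in $\Msft(G_T)$. By Proposition \ref{proposition:groups}, the word problem of $G_T$ is computable from $T$, and hence from $A'$.
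\end{proof}

By the first two facts listed above, a recursively presented group of the form $H\times\ZZ^2$ cannot be a counterexample. We do not settle the problem for recursively presented groups in general.

\subsection{Organization.} Section \ref{section:preliminary} collects the facts about effectively closed sets that we need. Section \ref{section:groups} defines the groups $G_T$. Section \ref{section:sofic} constructs the sofic shifts, and Section \ref{section:sft} chooses $T$ so that SFTs cannot match their degrees. Section \ref{section:questions} lists some consequences and remaining questions.

\section{Preliminaries.}
\label{section:preliminary}

\paragraph{Killing a word.} We take alphabets to be finite subsets of $\NN$, and we identify subsets of $\NN$ with binary sequences. Say that $\xi\in\Sigma^F$ {\bf kills} $r\in F$ if
$$\xi(frf')=\xi(ff')\quad\text{for all }f,f'\in F.$$
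Say that $\xi$ {\bf descends} to a quotient $G$ of $F$ if it is the pullback of a configuration on $G$. If $G=F/\langle\!\langle R\rangle\!\rangle$, this happens exactly when $\xi$ kills every $r\in R$. In particular, if $G$ has decidable word problem, the configurations descending to $G$ form a $\Pi^0_1$ class.

\paragraph{Effectively closed subshifts.} Call a subshift $Z\subseteq\Sigma^G$ {\bf effectively closed} if there is a $\Pi^0_1$ class $C\subseteq\Sigma^F$ such that $\widehat Z$ is the set of elements of $C$ which descend to $G$ (compare \cite{abs}). Every SFT is effectively closed: lift its forbidden patterns to $F$, and let $C$ be the SFT they define there.

We use the following theorem of Aubrun and Sablik \cite{as} and of Durand, Romashchenko and Shen \cite{drs}, which improves a theorem of Hochman \cite{hochman}.

\begin{theorem}
\label{theorem:simulation}
Let $W\subseteq\Sigma^\ZZ$ be an effectively closed subshift. There are an SFT $V\subseteq B^{\ZZ^2}$ and a map $\rho:B\to\Sigma$ such that $\{\rho\circ v:v\in V\}$ is exactly the set of configurations $(m,n)\mapsto x(m)$ with $x\in W$.
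\end{theorem}

\paragraph{Toeplitz codes.} To apply this theorem we write one-sided sequences into subshifts over $\ZZ$. We use a variant of the coding in \cite{bs}. A {\bf frame} is a sequence of partitions
$$U_i=U_{i+1}\sqcup D_i\sqcup S_i\qquad(i\in\NN),$$
where $U_0=\ZZ$ and the three parts are residue classes modulo $3^{i+1}$. Let $\Gamma$ be an alphabet and $*$ a new letter. For $\alpha\in\Gamma^\NN$, let $W(\alpha)$ be the set of $x\in(\Gamma\cup\{*\})^\ZZ$ such that, for some frame and all $i$, the configuration $x$ equals $\alpha(i)$ on $D_i$ and equals $*$ on $S_i$.

Every integer $m$ has a first $3$-adic digit different from $1$, say in position $i$. Put $w_\alpha(m)=\alpha(i)$ if that digit is $0$, and $w_\alpha(m)=*$ if it is $2$. Then $w_\alpha\in W(\alpha)$, and $w_\alpha$ is computable from $\alpha$ uniformly.

A map $\varphi$ between alphabets, extended by $\varphi(*)=*$ and applied letter by letter, sends $W(\alpha)$ into $W(\varphi\circ\alpha)$ and sends $w_\alpha$ to $w_{\varphi\circ\alpha}$.

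\begin{lemma}
\label{lemma:toeplitz}
One Turing functional recovers $\alpha$ from every $x\in W(\alpha)$. In particular the sets $W(\alpha)$ are pairwise disjoint. If $E\subseteq\Gamma^\NN$ is a nonempty $\Pi^0_1$ class, then $W(E)=\bigcup_{\alpha\in E}W(\alpha)$ is an effectively closed subshift.
\end{lemma}

\begin{proof}
Suppose that we have found $U_i$. Among its three subclasses modulo $3^{i+1}$, the configuration $x$ is constant on $D_i$ and on $S_i$. On $U_{i+1}\cap[0,3^{i+2})$ it takes both the value $\alpha(i+1)$ and the value $*$. So reading $x$ on $[0,3^{i+2})$ identifies $U_{i+1}$ and $\alpha(i)$, and we continue by induction.

A frame is specified by one of six choices at each step. The triples consisting of some $\alpha\in E$, a frame, and a configuration coding $\alpha$ in that frame therefore form a $\Pi^0_1$ class. By compactness its projection $W(E)$ is a $\Pi^0_1$ class. It is translation invariant because a translate of a frame is a frame.
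\end{proof}

We also record a standard fact.

\begin{lemma}
\label{lemma:singleton}
If $\{A\}\leq C$ for a nonempty $\Pi^0_1$ class $C$, then $A$ is computable.
\end{lemma}

\begin{proof}
Let $\Psi$ map $C$ to $\{A\}$. Given $n$, search for a bit $b$ and finitely many words whose cylinders cover $C$, such that $\Psi$ outputs $b$ at position $n$ on each of these words. By compactness, the covering condition is semidecidable and the search succeeds. Since $C$ is nonempty, $b=A(n)$.
\end{proof}

\section{Defining the groups.}
\label{section:groups}

Our groups combine Hall's central extensions of wreath products \cite{hall} with Neumann's diagonal products of finite groups \cite{neumann}. Let $L=(\ZZ/2\ZZ)\wr\ZZ$ be the lamplighter group, with lamp generator $a$ and translation $t$. For $s\in\ZZ$, write $a_s$ for the word $t^sat^{-s}$. For $j\in\NN$, define the word
$$r_j=(a_0a_{3^j})^2,$$
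which is trivial in $L$.

\paragraph{Finite actions.} Let $\Omega_j$ be the set of pairs $(\omega,c)$, where $\omega:\ZZ/3^{j+1}\ZZ\to\ZZ/2\ZZ$ and $c\in\ZZ/2\ZZ$. Write $\delta_s$ for the indicator function of the residue class of $s$. Let $a$ and $t$ act on the right by
$$(\omega,c)\cdot a=\bigl(\omega+\delta_0,\ c+\omega(3^j)\bigr),\qquad
(\omega,c)\cdot t=\bigl(\omega(\,\cdot+1),\ c\bigr).$$
The action of $a$ is an involution, since $\delta_0(3^j)=0$. Both maps commute with $\zeta_j:(\omega,c)\mapsto(\omega,c+1)$, and both induce permutations of the set of first coordinates.

\begin{lemma}
\label{lemma:words}
Let $w$ be a word of length $\ell$ in $a^{\pm1},t^{\pm1}$.
\begin{enumerate}
\item[(i)] If $w$ is trivial in $L$, it acts on $\Omega_j$ as the identity or as $\zeta_j$. It acts as the identity when $3^j>2\ell$.
\item[(ii)] If $w$ is nontrivial in $L$ and $3^j>2\ell$, it acts nontrivially on the first coordinates of $\Omega_j$.
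\item[(iii)] The word $r_i$ acts as $\zeta_i$ on $\Omega_i$, and trivially on $\Omega_j$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using $a^2=1$, rewrite $w$ as $a_{s_1}\cdots a_{s_q}t^e$, with $|e|\leq\ell$ and all $|s_h|\leq\ell$. Then $w$ is trivial in $L$ exactly when $e=0$ and each integer occurs an even number of times among the $s_h$.

We have $(\omega,c)\cdot a_s=(\omega+\delta_s,\ c+\omega(3^j+s))$. Hence
$$(\omega,c)\cdot a_{s_1}\cdots a_{s_q}
=\Bigl(\omega+\sum_h\delta_{s_h},\ \ c+\sum_h\omega(3^j+s_h)+\kappa\Bigr),$$
where $\kappa$ is the number of pairs $g<h$ with $s_g-s_h\equiv3^j\pmod{3^{j+1}}$.

If $w$ is trivial in $L$, both sums vanish and $w$ acts as $\zeta_j^\kappa$. If also $3^j>2\ell$, then $\kappa=0$ because $|s_g-s_h|\leq2\ell$. This proves (i).

For (ii), note that $w$ acts on first coordinates by an affine map. If $e\neq0$, its linear part is a nontrivial rotation, since $|e|<3^{j+1}$. If $e=0$, it is translation by $\sum_h\delta_{s_h}$. This is nonzero because distinct integers in $[-\ell,\ell]$ remain distinct modulo $3^{j+1}$.

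For (iii), the sequence of indices is $(0,s,0,s)$ with $s=3^i$. The six differences $s_g-s_h$ are $-s$ three times, $s$ once, and $0$ twice. Neither $0$ nor $-3^i$ is congruent to $3^j$ modulo $3^{j+1}$, and $3^i$ is congruent to it only when $i=j$. So $\kappa=1$ if $i=j$, and $\kappa=0$ otherwise.
\end{proof}

\begin{definition}
\label{definition:groups}
Let $H$ be the subgroup of $\prod_j\operatorname{Sym}(\Omega_j)$ generated by $a$ and $t$. By Lemma \ref{lemma:words}(iii), the $r_j$ are independent central involutions in $H$. For $T\subseteq\NN$, set
$$H_T=H/\langle r_j:j\notin T\rangle,\qquad G_T=H_T\times\ZZ^2.$$
From now on $F$ is free on $a,t,u,v$, where $u,v$ map to the standard basis of $\ZZ^2$.
\end{definition}

Thus $T$ lists the central involutions which survive. For $j\in T$, the action of $H$ on $\Omega_j$ factors through $H_T$.

\begin{proposition}
\label{proposition:groups}
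The group $G_T$ is residually finite and solvable of derived length at most $3$. Its word problem is computable from $T$.
\end{proposition}

\begin{proof}
It suffices to treat $H_T$. By Lemma \ref{lemma:words}(ii), the assignment $a\mapsto a$, $t\mapsto t$ defines a surjection $H\to L$. By (i) and (iii), a word $w$ in its kernel equals $\prod_{j\in J}r_j$ in $H$ for a finite set $J$. We can compute $J$ by evaluating $w$ on those $\Omega_j$ with $3^j\leq2|w|$. Such a word is trivial in $H_T$ exactly when $J\cap T=\emptyset$. Since $L$ has decidable word problem, this gives the last assertion. It also shows that $H_T$ is a central extension of the metabelian group $L$.

Let $w$ be nontrivial in $H_T$. If it is nontrivial in $L$, it acts nontrivially on the first coordinates of some $\Omega_j$, and this finite action factors through $H_T$. Otherwise there is some $j\in J\cap T$, and $w$ acts nontrivially on $\Omega_j$. So $H_T$ is residually finite.
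\end{proof}

\paragraph{Encoding the oracle.} For the rest of the paper, fix $A\subseteq\NN$, and let
$$I_k=\{4k+2A(k),\ 4k+2A(k)+1\}.$$
Say that $T$ {\bf encodes} $A$ if it consists of exactly one element of each $I_k$. So $T$ has one element in each block $\{4k,\ldots,4k+3\}$. The half of the block containing this element records $A(k)$, and its position within that half is still ours to choose.

\section{Degrees of sofic shifts.}
\label{section:sofic}

In this section $T$ is any set encoding $A$, and $Q\subseteq\bits^\NN$ is a nonempty $\Pi^0_1(A)$ class. Using binary sequences loses no generality. We construct a sofic shift over $G_T$ with the degree of $Q$, in three steps.
\begin{itemize}
\item We define a space $P$, independent of $A$ and $T$, on which $a$ and $t$ act computably. Lemma \ref{lemma:witness} shows that a point of $P$ which respects the relations of $H_T$ determines $A$.
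\item In Definition \ref{definition:shift}, we place a point of $P$ and a candidate element of $Q$ on each coset of $\ZZ^2$. Linking cosets to simulate an action in this way is the method of Barbieri and Sablik \cite{bs}.
\item We then hide the points of $P$. Proposition \ref{proposition:sofic} computes the degree of what remains.
\end{itemize}

\paragraph{The space of witnesses.} Let
$$P=\prod_{k\in\NN}\bigl(\Omega_{4k}\sqcup\Omega_{4k+1}\sqcup\Omega_{4k+2}\sqcup\Omega_{4k+3}\bigr),$$
with $a$ and $t$ acting coordinatewise. For $p\in P$, let $j_k(p)$ be the index of the set $\Omega_j$ containing the $k$-th coordinate of $p$. Define $y(p)\in\bits^\NN$ by setting $y(p)(k)=0$ if $j_k(p)\in\{4k,4k+1\}$, and $y(p)(k)=1$ otherwise.

Code the $k$-th factor of $P$ computably by binary words of a common length, and concatenate. This identifies $P$ with a $\Pi^0_1$ class in $\bits^\NN$ on which the maps $p\mapsto p\cdot a$, $p\mapsto p\cdot t$ and $p\mapsto y(p)$ are computable.

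Let $P_T$ be the set of $p\in P$ with $j_k(p)\in T$ for every $k$. It is nonempty, the group $H_T$ acts on it, and $y(p)=A$ for all $p\in P_T$.

\begin{lemma}
\label{lemma:witness}
If $p\in P$ is fixed by $r_j$ for every $j\notin T$, then $p\in P_T$.
\end{lemma}

\begin{proof}
For $j=j_k(p)$, the word $r_j$ moves the $k$-th coordinate of $p$, by Lemma \ref{lemma:words}(iii). Hence $j\in T$.
\end{proof}

\paragraph{Removing the oracle.} Choose an oracle machine which, with oracle $A$, enumerates words whose cylinders have union $\bits^\NN\setminus Q$. Let $\widetilde Q$ be the set of pairs $(y,q)$ such that this machine, with oracle $y$, enumerates no prefix of $q$. Then $\widetilde Q$ is a $\Pi^0_1$ class, and $(A,q)\in\widetilde Q$ if and only if $q\in Q$.

Regard four binary sequences as one sequence over $\bits^4$, and set
$$\alpha(p,q)=(p,\ p\cdot a,\ p\cdot t,\ q),\qquad
E=\{\alpha(p,q):p\in P,\ (y(p),q)\in\widetilde Q\}.$$
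The set $E$ is a nonempty $\Pi^0_1$ class. By Lemma \ref{lemma:toeplitz}, we may apply Theorem \ref{theorem:simulation} to $W(E)$. This gives an SFT $V\subseteq B^{\ZZ^2}$ and a map $\rho:B\to\bits^4\cup\{*\}$. For $1\leq s\leq4$, let $\rho_s(b)$ be the $s$-th coordinate of $\rho(b)$, or $*$ if $\rho(b)=*$.

\begin{definition}
\label{definition:shift}
Let $X$ consist of the configurations $x:H_T\times\ZZ^2\to B$ such that, for all $h\in H_T$ and $z\in\ZZ^2$,
$$x(h,\cdot)\in V,\qquad
\rho_2(x(h,z))=\rho_1(x(ha,z)),\qquad
\rho_3(x(h,z))=\rho_1(x(ht,z)).$$
Let $Y=\{\rho_4\circ x:x\in X\}$.
\end{definition}

These conditions are given by finitely many forbidden patterns. The next proof shows that $X$ is nonempty, so $X$ is an SFT and $Y$ is sofic.

\begin{proposition}
\label{proposition:sofic}
The sofic shift $Y$ has the same Medvedev degree as $Q$.
\end{proposition}

\begin{proof}
We first show that $\widehat Y\leq Q$. Let $q\in Q$, and fix $p\in P_T$. For every $p'\in P_T$ we have $\alpha(p',q)\in E$. So we may choose $v_{p'}\in V$ with
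$$\rho(v_{p'}(m,n))=w_{\alpha(p',q)}(m)\quad\text{for all }(m,n)\in\ZZ^2.$$
Since $H_T$ acts on $P_T$, the formula $x(h,\cdot)=v_{p\cdot h}$ defines a configuration on $G_T$. At $z=(m,n)$, both sides of the first linking condition equal $w_{p\cdot ha}(m)$, and both sides of the second equal $w_{p\cdot ht}(m)$. Thus $x\in X$.

The image of $x$ in $Y$ is $(h,(m,n))\mapsto w_q(m)$. The pullback of this configuration sends $f\in F$ to $w_q(m)$, where $m$ is the exponent sum of $u$ in $f$. It is computable from $q$, uniformly. No computation of $p$ or of the $v_{p'}$ is needed.

We now show that $Q\leq\widehat Y$. Let $x\in X$. For each $h\in H_T$, the row $m\mapsto\rho(x(h,(m,0)))$ lies in $W(\alpha(p_h,q_h))$ for some $\alpha(p_h,q_h)\in E$. By the first linking condition, the sets $W(p_h\cdot a)$ and $W(p_{ha})$ have a common element. So $p_{ha}=p_h\cdot a$ by Lemma \ref{lemma:toeplitz}. In the same way $p_{ht}=p_h\cdot t$.

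It follows that $p_1\cdot w=p_1$ for every word $w$ which is trivial in $H_T$. Lemma \ref{lemma:witness} gives $p_1\in P_T$, so $y(p_1)=A$ and therefore $q_1\in Q$. Finally, the values of $\rho_4\circ x$ at the elements $u^m$, $m\in\ZZ$, form a point of $W(q_1)$. The functional of Lemma \ref{lemma:toeplitz} recovers $q_1$ from them.
\end{proof}

\section{Degrees of SFTs.}
\label{section:sft}

Proposition \ref{proposition:sofic} holds whichever element of $I_k$ is placed in $T$. We now use this freedom.
\begin{itemize}
\item Definition \ref{definition:tame} divides sets of configurations on $F$ into tame and wild ones. This division depends on $A$ but not on $T$.
\item Lemmas \ref{lemma:diagonal} and \ref{lemma:effective} choose $T$ so that the relevant wild sets do not descend to $G_T$.
\item Lemma \ref{lemma:sandwich} shows that a tame subset of an SFT lies in a $\Pi^0_1$ class contained in that SFT. Proposition \ref{proposition:sft} deduces the restriction on degrees.
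\end{itemize}

\begin{definition}
\label{definition:tame}
A set $K\subseteq\Sigma^F$ is {\bf tame} if there is $k_0$ such that every element of $K$ kills $r_j$ for all $j\in I_k$ with $k\geq k_0$. Otherwise $K$ is {\bf wild}. We say that $T$ {\bf defeats} $K$ if some element of $K$ fails to kill $r_j$ for some $j\notin T$.
\end{definition}

If $T$ defeats $K$, then some element of $K$ does not descend to $G_T$.

\begin{lemma}
\label{lemma:diagonal}
There is a set $T$ encoding $A$ which defeats every wild set of the form $\Phi(Q)$, where $Q$ is a nonempty $\Pi^0_1(A)$ class and $\Phi$ is a Turing functional mapping $Q$ into some $\Sigma^F$.
\end{lemma}

\begin{proof}
There are only countably many such wild sets. List them as $K_0,K_1,\ldots$. Wildness lets us choose integers $k_0<k_1<\cdots$ and indices $j_e\in I_{k_e}$ such that some element of $K_e$ fails to kill $r_{j_e}$. From $I_{k_e}$, put into $T$ the element other than $j_e$. From every remaining $I_k$, put in the smaller element. Then $j_e\notin T$, so $T$ defeats $K_e$.
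\end{proof}

\begin{lemma}
\label{lemma:effective}
There is a set $T$ encoding $A$ and computable from $A'$ which defeats every wild set $\{\xi\}$ with $\xi$ computable from $A$.
\end{lemma}

\begin{proof}
Let $\Phi_0^A,\Phi_1^A,\ldots$ be the standard list of partial $A$-computable functions on $F$. At the start of stage $e$, we have made the choices for all $k<k_e$, beginning with $k_0=0$. Ask whether there are $k\geq k_e$, $j\in I_k$ and $f,f'\in F$ such that
$$\Phi_e^A(fr_jf')\quad\text{and}\quad\Phi_e^A(ff')$$
are both defined and are different. The oracle $A'$ answers this question.

If the answer is yes, find such $k$ and $j$. Choose the element of $I_k$ other than $j$, choose the smaller element of $I_{k'}$ for $k_e\leq k'<k$, and set $k_{e+1}=k+1$. If the answer is no, choose the smaller element of $I_{k_e}$ and set $k_{e+1}=k_e+1$.

The resulting set $T$ encodes $A$ and is computable from $A'$. If $\xi=\Phi_e^A$ and $\{\xi\}$ is wild, the answer at stage $e$ is yes, and so $T$ defeats $\{\xi\}$.
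\end{proof}

\begin{lemma}
\label{lemma:sandwich}
Let $T$ encode $A$, and let $Z$ be an effectively closed subshift over $G_T$. If $K\subseteq\widehat Z$ is tame, there is a $\Pi^0_1$ class $C^*$ with $K\subseteq C^*\subseteq\widehat Z$.
\end{lemma}

\begin{proof}
Take $k_0$ as in Definition \ref{definition:tame}, and let $T_0=T\cap[0,4k_0)$. The elements of $K$ descend to $G_T$, and by tameness they also kill $r_j$ for all $j\in T\setminus T_0$. So they descend to the quotient $G_{T_0}$ of $G_T$.

Let $C$ be a $\Pi^0_1$ class such that $\widehat Z$ is the set of elements of $C$ descending to $G_T$. Let $C^*$ be the set of elements of $C$ descending to $G_{T_0}$. Then $K\subseteq C^*\subseteq\widehat Z$. Since $T_0$ is finite, $G_{T_0}$ has decidable word problem by Proposition \ref{proposition:groups}. Hence $C^*$ is a $\Pi^0_1$ class.
\end{proof}

\begin{proposition}
\label{proposition:sft}
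Let $Z$ be an effectively closed subshift over $G_T$, for example an SFT, and suppose that $Z$ has the same degree as $Q$. Assume one of the following.
\begin{enumerate}
\item[(i)] $T$ is as in Lemma \ref{lemma:diagonal}, and $Q$ is a nonempty $\Pi^0_1(A)$ class.
\item[(ii)] $T$ is as in Lemma \ref{lemma:effective}, and $Q=\{A\}$.
\end{enumerate}
Then the degree of $Q$ is a $\Pi^0_1$ degree.
\end{proposition}

\begin{proof}
Let $\Phi$ be a Turing functional mapping $Q$ into $\widehat Z$, and put $K=\Phi(Q)$. Every element of $K$ descends to $G_T$, so $T$ does not defeat $K$. In either case, the choice of $T$ forces $K$ to be tame.

By Lemma \ref{lemma:sandwich}, there is a $\Pi^0_1$ class $C^*$ with $K\subseteq C^*\subseteq\widehat Z$. It is nonempty because $K$ is. We now have
$$Q\leq\widehat Z\leq C^*\leq Q.$$
The first inequality holds by hypothesis, the second is given by the inclusion of $C^*$ in $\widehat Z$, and the third is given by $\Phi$. Thus $Q$ has the degree of $C^*$.
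\end{proof}

\section{Consequences and further questions.}
\label{section:questions}

Take $A$ noncomputable, $Q=\{A\}$, and $T$ as in either Lemma \ref{lemma:diagonal} or Lemma \ref{lemma:effective}. Proposition \ref{proposition:sft} applies to all effectively closed subshifts, so the sofic shift $Y$ is not even Medvedev equivalent to an effectively closed subshift over $G_T$. Over recursively presented groups, in contrast, every sofic shift is effectively closed \cite{abs}.

The separation also survives when reductions are not required to be uniform, that is, for Muchnik degrees. The shift $Y$ has a configuration computable from $A$, and all of its configurations compute $A$. Suppose an SFT $Z$ over $G_T$ has a configuration whose pullback $\xi$ is computable from $A$. Then $\{\xi\}$ is tame, so $\widehat Z$ contains a nonempty $\Pi^0_1$ class by Lemma \ref{lemma:sandwich}. Every nonempty $\Pi^0_1$ class has a member which does not compute the noncomputable set $A$ \cite{js}. Hence some configuration of $Z$ does not compute $A$.

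Our construction uses the factor $\ZZ^2$ to test relations. The same factor lets SFTs realize every $\Pi^0_1$ degree, so a recursively presented counterexample would need a different mechanism.

\paragraph{Question.} Is $\Msft(G)=\Msof(G)$ for every finitely generated, recursively presented group $G$?

\medskip
Theorem \ref{theorem:main} describes the SFT degrees only among the $\Pi^0_1(A)$ degrees. The group also carries SFTs, such as $X$, whose configurations reveal the choices made in Section \ref{section:sft}.

\paragraph{Question.} Which pairs of sets of Medvedev degrees occur as $(\Msft(G),\Msof(G))$?

\end{document}
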